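\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Em}{\operatorname{Em}}
\newcommand{\val}{\operatorname{val}}
\def\we{\sim}
\def\swe{\overset{s}{\we}}
\def\sswe{\overset{ss}{\we}}

\title{Wilf equivalence for almost all consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations are \emph{c-Wilf equivalent} if, as consecutive patterns, they are avoided by equally many permutations of each length. They are \emph{strongly c-Wilf equivalent} if their numbers of occurrences are equidistributed. Dwyer and Elizalde proved that the strong class of $\pi\in\mfS_m$ determines $|\pi_m-\pi_1|$, and Lee and Sah proved that it determines $\pi_1$ and $\pi_m$ up to symmetry. The latter result classifies the non-overlapping patterns, which are about $36\%$ of all patterns.

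We describe the entire c-Wilf equivalence class of $\pi$ for a proportion of the patterns $\pi\in\mfS_m$ that tends to $1$. For these patterns, the numbers of avoiding permutations of length at most $3m-2$ determine an explicit complete invariant, which includes $\pi_1$ and $\pi_m$ up to symmetry, and c-Wilf equivalence implies strong c-Wilf equivalence. Nakamura conjectured that this implication holds for all patterns. We disprove his conjecture with two patterns of length $144$.
\end{abstract}

\section{Introduction and summary of results}

A basic problem about any notion of permutation pattern is to decide when two patterns are avoided equally often. For consecutive patterns, whose systematic study goes back to Elizalde and Noy~\cite{EN} (see~\cite{survey} for a survey), the answer is known for short patterns and for non-overlapping ones. In this paper we give the answer for almost all patterns, meaning a proportion of $\mfS_m$ that tends to $1$ as $m\to\infty$.

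\medskip

The \emph{standardization} $\st(w)$ of a word $w$ with distinct entries is the permutation whose entries are in the same relative order. For $\pi\in\mfS_m$ with $m\ge2$ and $\sigma\in\mfS_n$, the positions of the \emph{occurrences} of $\pi$ in $\sigma$ form the set
$$\Em(\pi,\sigma)=\{i:\st(\sigma_i\dots\sigma_{i+m-1})=\pi\}.$$
Let $a^\pi_{n,S}$ count the $\sigma\in\mfS_n$ with $\Em(\pi,\sigma)=S$, and let $a^\pi_{n,k}$ count those with $|\Em(\pi,\sigma)|=k$.

\begin{defn}
Patterns $\pi,\tau\in\mfS_m$ are \emph{c-Wilf equivalent} ($\pi\we\tau$) if $a^\pi_{n,0}=a^\tau_{n,0}$ for all $n$. They are \emph{strongly c-Wilf equivalent} ($\pi\swe\tau$) if $a^\pi_{n,k}=a^\tau_{n,k}$ for all $n,k$, and \emph{super-strongly c-Wilf equivalent} ($\pi\sswe\tau$) if $a^\pi_{n,S}=a^\tau_{n,S}$ for all $n,S$.
\end{defn}

A pattern is strongly equivalent to its reversal $\pi^R$ and to its complement. These symmetries bring it into \emph{standard form}, where $\pi_1<\pi_m$ and $\pi_1+\pi_m\le m+1$. Its \emph{overlap set} and its set of \emph{overlap lengths} are
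$$\mcO_\pi=\{i\in[m-1]:\st(\pi_{i+1}\dots\pi_m)=\st(\pi_1\dots\pi_{m-i})\},\qquad J_\pi=\{m-i:i\in\mcO_\pi\}.$$
It is \emph{non-overlapping} if $J_\pi=\{1\}$.

Dwyer and Elizalde~\cite{DE} proved that strongly equivalent patterns in standard form satisfy $\pi_m-\pi_1=\tau_m-\tau_1$. They conjectured the following sharper statement, which was proved by Lee and Sah.

\begin{thm}[\cite{LS}]\label{thm:LS}
If $\pi,\tau\in\mfS_m$ are in standard form and $\pi\swe\tau$, then $(\pi_1,\pi_m)=(\tau_1,\tau_m)$.
\end{thm}

For non-overlapping patterns the converse holds~\cite{DK,DR}, and the three equivalence relations agree~\cite{DE,E,MR}. These patterns, whose proportion tends to $0.364\ldots$~\cite{Bona}, are therefore classified. For other patterns the condition in Theorem~\ref{thm:LS} is not sufficient, and the theorem does not apply to ordinary c-Wilf equivalence. The second limitation would disappear under a conjecture of Nakamura.

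\begin{conj}[\cite{Nak}]\label{conj:Nak}
If $\pi\we\tau$, then $\pi\swe\tau$.
\end{conj}

Our classification uses the following invariant. The \emph{slots} of $\pi\in\mfS_m$ are the numbers $s=0,1,\dots,m$, where slot $s$ is thought of as the space between the values $s$ and $s+1$. For $j\in[m-1]$, put
$$A_j^\pi(s)=|\{h\le j:\pi_h\le s\}|,\qquad B_j^\pi(s)=|\{h>m-j:\pi_h\le s\}|.$$
These functions locate a slot relative to the first $j$ and to the last $j$ entries of $\pi$.

\begin{defn}\label{def:slot}
Patterns $\pi,\tau\in\mfS_m$ are \emph{slot equivalent}, written $\pi\approx\tau$, if $J_\pi=J_\tau$ and there are a permutation $\varphi$ of the slots and, for each $j\in J_\pi$, a permutation $\rho_j$ of $\{0,\dots,j\}$ such that
\begin{equation}\label{eq:slot}
A_j^\tau\circ\varphi=\rho_j\circ A_j^\pi\quad\text{and}\quad B_j^\tau\circ\varphi=\rho_j\circ B_j^\pi.
\end{equation}
\end{defn}

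\begin{thm}\label{thm:suff}
For all $\pi,\tau\in\mfS_m$, if $\pi\approx\tau$, then $\pi\sswe\tau$.
\end{thm}

When $\varphi$ and all the $\rho_j$ are identities, this is the sufficient condition of Khoroshkin--Shapiro~\cite{KS} and Nakamura~\cite{Nak}, in the super-strong form proved in~\cite{DE}. Related symmetries for a single fixed overlap length appear in~\cite{BKS}.

\begin{ex}
The patterns $\pi=1\,2\,5\,4\,3\,8\,6\,7\,10\,9$ and $\tau=1\,3\,5\,4\,2\,7\,6\,8\,10\,9$ have overlap lengths $1$ and $4$. Their first four entries form different sets, so the earlier condition fails. They are slot equivalent through $\varphi=(1\ 3)(6\ 8)$, $\rho_4=(1\ 2)$ and $\rho_1=\mathrm{id}$.
\end{ex}

Our main result is that almost every pattern has no equivalences other than these and reversal. No assumption is made on the second pattern.

\begin{thm}\label{thm:main}
There are sets $G_m\subseteq\mfS_m$ with $|G_m|/m!\to1$ such that, for every $\pi\in G_m$ and every $\tau\in\mfS_m$, the following are equivalent:
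\begin{enumerate}[(a)]
\item $a^\pi_{n,0}=a^\tau_{n,0}$ for all $n\le 3m-2$;
\item $\pi\we\tau$;
\item $\pi\swe\tau$;
\item $\pi\sswe\tau$ or $\pi\sswe\tau^R$;
\item $\pi\approx\tau$ or $\pi\approx\tau^R$.
\end{enumerate}
\end{thm}

The case $j=1$ of~\eqref{eq:slot} shows that (e) implies the conclusion of Theorem~\ref{thm:LS}. Thus, on $G_m$, the hypothesis of that theorem is weakened to finitely many avoidance counts, and its conclusion is strengthened to a necessary and sufficient condition. To recover only the first and last entries, even less is needed.

\begin{thm}\label{thm:ends}
There are sets $E_m\subseteq[m]^2$ with $|E_m|=o(m^2)$ such that the following holds. Let $\pi,\tau\in\mfS_m$ be in standard form, where $(\pi_1,\pi_m)\notin E_m$ and $m-1$ is not a sum of two (possibly equal) elements of $\mcO_\pi$. If $a^\pi_{n,0}=a^\tau_{n,0}$ for all $n\le2m-1$, then $(\pi_1,\pi_m)=(\tau_1,\tau_m)$.
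\end{thm}

Theorem~\ref{thm:main} proves Conjecture~\ref{conj:Nak} for almost all patterns. In general, however, the conjecture is false.

\begin{thm}\label{thm:counter}
For every $m\ge144$ divisible by $3$, there are $\pi,\tau\in\mfS_m$ that are c-Wilf equivalent but not strongly c-Wilf equivalent.
\end{thm}

So the implication from (b) to (c) does require an exceptional set. We do not describe the exceptional sets explicitly, and we leave open whether $\pi\we\tau$ forces $(\pi_1,\pi_m)=(\tau_1,\tau_m)$ for \emph{every} pair in standard form.

Section~\ref{sec:cluster} reviews the cluster method, and Section~\ref{sec:suff} proves Theorem~\ref{thm:suff}. The necessary conditions in~\cite{DE,LS} come from the growth of cluster numbers as the number of occurrences tends to infinity. We use only clusters of two and three occurrences, which can usually be read off from avoidance counts, and we let $m$ grow instead. Two occurrences are treated arithmetically in Section~\ref{sec:two}, giving Theorem~\ref{thm:ends}. Three are treated analytically in Section~\ref{sec:three}, giving Theorem~\ref{thm:main}. Section~\ref{sec:counter}, which depends only on Theorem~\ref{thm:cluster}, proves Theorem~\ref{thm:counter}.

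\section{The cluster method}\label{sec:cluster}

Let $\pi\in\mfS_m$. A \emph{cluster} of length $n$ is a pair $(\sigma,S)$ with $\sigma\in\mfS_n$ and $S=\{i_1<\dots<i_k\}\subseteq\Em(\pi,\sigma)$, where
\begin{equation}\label{eq:S}
i_1=1,\qquad i_k=n-m+1,\qquad i_{h+1}-i_h\in\mcO_\pi\quad(1\le h<k).
\end{equation}
We call the intervals $[i_h,i_h+m-1]$ its \emph{windows}. Let $r^\pi_{n,S}$ be the number of clusters of length $n$ with a given $S$, and set
$$r^\pi_{n,k}=\sum_{|S|=k}r^\pi_{n,S},\qquad \bar r^\pi_n=\sum_k(-1)^kr^\pi_{n,k}.$$
The first assertion below is the Goulden--Jackson cluster method for permutations, and the second is its refinement by Dwyer and Elizalde.

\begin{thm}[\cite{GJ,Nak,DE}]\label{thm:cluster}
For $\pi\in\mfS_m$,
$$\sum_{n,k}a^\pi_{n,k}u^k\frac{z^n}{n!}=\Big(1-z-\sum_{n,k}r^\pi_{n,k}(u-1)^k\frac{z^n}{n!}\Big)^{-1}.$$
Moreover, $\pi\sswe\tau$ if and only if $r^\pi_{n,S}=r^\tau_{n,S}$ for all $n$ and $S$.
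\end{thm}

Hence strong equivalence amounts to equality of all the $r_{n,k}$. Setting $u=0$ shows that, for any $N$, the numbers $a^\pi_{n,0}$ with $n\le N$ and the numbers $\bar r^\pi_n$ with $n\le N$ determine each other.

Note that $\mcO_\pi$ is closed under sums smaller than $m$. Indeed, if $i,i'\in\mcO_\pi$ and $i+i'<m$, then
$\st(\pi_{i+i'+1}\dots\pi_m)=\st(\pi_{i'+1}\dots\pi_{m-i})=\st(\pi_1\dots\pi_{m-i-i'})$.
The next lemma is proved in~\cite{DE} under the hypothesis $\pi\swe\tau$.

\begin{lem}\label{lem:overlap}
If $\pi,\tau\in\mfS_m$ and $a^\pi_{n,0}=a^\tau_{n,0}$ for $n\le2m-1$, then $\mcO_\pi=\mcO_\tau$.
\end{lem}

\begin{proof}
Otherwise let $i$ be the least element of the symmetric difference, say $i\in\mcO_\pi$. Then $i$ is not a sum of one or more elements of $\mcO_\tau$, so $\bar r^\tau_{m+i}=0$. By minimality, it is not a sum of smaller elements of $\mcO_\pi$ either. So $\bar r^\pi_{m+i}=r^\pi_{m+i,2}>0$, a contradiction.
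\end{proof}

\subsection{Clusters with two or three occurrences}

Let $D_j$ be the set of vectors $(\alpha_0,\dots,\alpha_j)$ of nonnegative integers with sum $m-j$. The \emph{$j$-profile} of $\pi$ is the pair $(\alpha,\beta)\in D_j^2$ given by
$$\alpha_l+1=|(A_j^\pi)^{-1}(l)|,\qquad\beta_l+1=|(B_j^\pi)^{-1}(l)|.$$
Thus $\alpha_l$ counts the entries outside the first $j$ that exceed exactly $l$ of the first $j$, and $\beta_l$ does the same for the last $j$. Knowing $\alpha$ is the same as knowing the set $\{\pi_1,\dots,\pi_j\}$, and similarly for $\beta$. We need two direct counts; recurrences for general cluster numbers can be found in~\cite{KS,BKS}.

\begin{lem}\label{lem:small}
Let $j\in J_\pi$, and let $(\alpha,\beta)$ be the $j$-profile of $\pi$. Then
\begin{equation}\label{eq:r2}
r^\pi_{2m-j,2}=\prod_{l=0}^j\binom{\alpha_l+\beta_l}{\alpha_l}.
\end{equation}
If $2j\le m$, the number of clusters with three windows and both overlaps of length $j$ is
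\begin{equation}\label{eq:r3}
[x_0^{\beta_0}\cdots x_j^{\beta_j}\,y_0^{\alpha_0}\cdots y_j^{\alpha_j}]\ \prod_{s=0}^m\frac1{1-x_{A^\pi_j(s)}-y_{B^\pi_j(s)}}.
\end{equation}
\end{lem}

\begin{proof}
With two windows, consider the unshared entries that exceed exactly $l$ shared ones. There are $\beta_l$ of them in the left window and $\alpha_l$ in the right, and these two chains may be shuffled freely. This gives~\eqref{eq:r2}.

With three windows, the outer two are disjoint. A cluster is obtained by inserting their unshared entries into the slots of the middle window. So each slot receives an arbitrary word in two letters, ``left'' and ``right''. The only conditions are that, for each $l$, the slots with $A^\pi_j(s)=l$ receive $\beta_l$ left letters in total, and those with $B^\pi_j(s)=l$ receive $\alpha_l$ right letters. This gives~\eqref{eq:r3}.
\end{proof}

\section{A sufficient condition}\label{sec:suff}

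We encode a window by the differences between its sorted entries. In these coordinates the linear order of the slots plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Fix $n$ and $S$ as in~\eqref{eq:S}, and let $\eta=\pi^{-1}$. Let $N^\pi(Q)$ be the number of $X\in\{0,\dots,Q\}^n$ such that
$$X_{i-1+\eta_1}\le\dots\le X_{i-1+\eta_m}\qquad\text{for all }i\in S.$$
Separating the sequences with distinct entries gives $N^\pi(Q)=r^\pi_{n,S}\,Q^n/n!+O(Q^{n-1})$.

For the $h$th window, place $0$ before this chain and $Q$ after it, and let $w^h_0,\dots,w^h_m$ be the successive differences. The possible contents of one window correspond bijectively to the nonnegative integer vectors $w^h$ with sum $Q$. The windows containing a given position are consecutive, so a choice of contents for all windows defines a sequence $X$ exactly when consecutive windows agree on their shared positions.

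Suppose that windows $h$ and $h+1$ share $j$ positions. Since $j\in J_\pi$, their chains list these positions in the same order. They therefore agree if and only if
$$\sum_{s:\,B^\pi_j(s)=l}w^h_s=\sum_{s:\,A^\pi_j(s)=l}w^{h+1}_s\qquad(0\le l\le j).$$
By~\eqref{eq:slot}, renaming each variable $w^h_s$ as $w^h_{\varphi(s)}$ turns the $l$th equation for $\pi$ into the $\rho_j(l)$th equation for $\tau$. Hence $N^\pi(Q)=N^\tau(Q)$ for all $Q$, so $r^\pi_{n,S}=r^\tau_{n,S}$, and Theorem~\ref{thm:cluster} applies.
\end{proof}

\section{Prime factors of cluster numbers}\label{sec:two}

In this section $j\ge1$ is fixed, and implied constants may depend on it. We show that the single integer~\eqref{eq:r2} almost always determines the profile, up to its evident symmetries.

\begin{prop}\label{prop:two}
For a proportion of the pairs $(\alpha,\beta)\in D_j^2$ tending to $1$ as $m\to\infty$, the following holds. If $(\alpha',\beta')\in D_j^2$ and
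\begin{equation}\label{eq:binom}
\prod_{l=0}^j\binom{\alpha'_l+\beta'_l}{\alpha'_l}=\prod_{l=0}^j\binom{\alpha_l+\beta_l}{\alpha_l},
\end{equation}
then a simultaneous permutation of the indices turns $(\alpha',\beta')$ into $(\alpha,\beta)$ or into $(\beta,\alpha)$.
\end{prop}

Comparing products of factorials through their large prime factors is a classical idea; see for instance~\cite{EG}. Besides the prime number theorem and Mertens' estimate for $\sum1/p$, we use a weak form of a theorem of Harman~\cite{Har}: for all but $o(X)$ integers $n\le X$, the interval $[n,n+n^{1/5}]$ contains a prime.

Choose $(\alpha,\beta)\in D_j^2$ uniformly at random. List the $3j+3$ quantities $\alpha_l+\beta_l$, $\alpha_l$, $\beta_l$ as $n_1,n_2,\dots$; they lie in $[0,2m]$. The right side of~\eqref{eq:binom} is $\prod_i (n_i!)^{\epsilon_i}$, where $\epsilon_i=1$ for the sums and $\epsilon_i=-1$ otherwise. The \emph{$h$-intervals at $n$} are the sets of integers in $(n-h,n]$ and in $(n,n+h]$. Put $\lambda=\lfloor\log m\rfloor$ and $H=\lceil2m^{1/4}\rceil$.

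\begin{lem}\label{lem:generic}
Fix $0<\delta<1$. With probability at least $1-O(\delta^{1/2})-o(1)$, the following hold for all $i\ne k$.
\begin{enumerate}[(i)]
\item The only linear relations with coefficients in $\{0,\pm1\}$ among the entries of $\alpha$ and $\beta$ are multiples of $\sum\alpha_l-\sum\beta_l=0$.
\item $|n_k-dn_i|\ge\delta m$ for all integers $d\ge0$.
\item Both $H$-intervals at $n_i$ contain a prime.
\item Let $(h,h',P)$ be $(1,\lambda,\lambda^3)$ or $(\lambda,H,m^{1/3})$. Each $h$-interval at $n_i$ contains a multiple of a prime in $[P,m^{2/5}]$. No prime in this range has both a multiple within distance $h$ of $n_i$ and a multiple within distance $h'$ of $n_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Eliminating $\alpha_0$ and $\beta_0$ identifies $D_j^2$ with a subset of $\{0,\dots,m\}^{2j}$ whose density is bounded below. A nonconstant affine function of these $2j$ coordinates thus takes any given value with probability $O(1/m)$. Two affine functions with independent linear parts take given values with probability $O(1/m^2)$.

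A dependence between $n_i$ and $n_k$ means an identity of linear forms $cn_i+c'n_k=c_1\sum\alpha_l+c_2\sum\beta_l\ne0$. The right side involves every index $l$, and the left side at most two. So a dependence occurs only when $j=1$ and the two quantities are $\alpha_0,\alpha_1$, or $\beta_0,\beta_1$, or $\alpha_0+\beta_0,\alpha_1+\beta_1$. In these cases $n_i+n_k$ is the constant $m-1$ or $2m-2$.

Property (i) fails with probability $O(1/m)$. For (ii), we have $n_i\ge\delta^{1/2}m$ except with probability $O(\delta^{1/2})+o(1)$. Then only $d\le3\delta^{-1/2}$ matter. Since $n_k-dn_i$ is nonconstant, each such $d$ fails with probability $O(\delta)+o(1)$. Property (iii) excludes $o(m)$ values of $n_i$ by Harman's theorem, so it fails with probability $o(1)$.

For the first part of (iv), take $n$ uniform in $\{0,\dots,2m\}$ and fix one of the two $h$-intervals at $n$. Let $Y$ count the primes $p\in[P,m^{2/5}]$ with a multiple in it. As $h<P$, a prime $p$ is counted with probability $h/p+O(h/m)$, and distinct primes $p,p'$ are both counted with probability $h^2/(pp')+O(h^2/m)$. With $\mu=h\sum_p1/p$, it follows that $Y$ has mean $\mu+o(1)$ and variance at most $\mu+o(1)$. For both triples $\mu\to\infty$, by Mertens' estimate. By Chebyshev's inequality, only $o(m)$ values of $n$ have $Y=0$, and $n_i$ avoids them with probability $1-o(1)$.

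If $n_i$ and $n_k$ have independent linear parts, the second part of (iv) fails with probability $\sum_{p\ge P}O(hh'/p^2)=O(hh'/P)$. Otherwise, an offending prime divides an integer within $h+h'$ of the constant $n_i+n_k$. There are $O(h'\log m)$ such primes, and each has a multiple within $h$ of $n_i$ with probability $O(h/P)$. Finally, $hh'(\log m)/P\to0$ for both triples.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Since $\delta$ is arbitrary, it suffices to show that, for fixed $\delta$ and large $m$, properties (i)--(iv) imply the conclusion. Suppose that there are counterexamples for arbitrarily large $m$. Define $n_i'$ from $(\alpha',\beta')$, and pass to a subsequence on which $n_i/m\to\nu_i$ and $n_i'/m\to\nu_i'$. By (ii), the $\nu_i$ are positive and distinct.

Let $x>0$ be such that no $\nu_i/x$ or $\nu'_i/x$ is a positive integer, and choose primes $p$ with $p/m\to x$. Comparing the exponents of $p$ in~\eqref{eq:binom} for large $m$ gives
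$$\sum_{\nu>0}c(\nu)\lfloor\nu/x\rfloor=0,\qquad\text{where }c(\nu)=\sum_{i:\,\nu_i=\nu}\epsilon_i-\sum_{i:\,\nu'_i=\nu}\epsilon_i.$$
If there were a largest $\nu>0$ with $c(\nu)\ne0$, taking $x$ slightly below $\nu$ would contradict this. So $c(\nu)=0$ for all $\nu>0$. Each of the $3j+3$ distinct numbers $\nu_i$ thus occurs among the $\nu'_k$, necessarily once and with the same sign. Renumber the $n_i'$ so that $n_i'=n_i+o(m)$.

Let $I_i$ be the set of integers in $(\min(n_i,n_i'),\max(n_i,n_i')]$. Since $\prod_i(n_i'!/n_i!)^{\epsilon_i}=1$, every prime with a multiple in $I_i$ also has a multiple in some $I_k$ with $k\ne i$. Choose $i$ with $|I_i|$ largest.

If $|I_i|\ge H$, then $I_i$ contains a prime $p=n_i+o(m)$ by (iii). Some multiple $dp$ lies in $I_k$, with $d\le3/\delta$. Then $n_k-dn_i=o(m)$, contrary to (ii). If $1\le|I_i|<H$, choose the triple in (iv) with $h\le|I_i|\le h'$. Then $I_i$ contains an $h$-interval at $n_i$, and every $I_k$ lies within distance $h'$ of $n_k$, contrary to (iv). Hence $n_i'=n_i$ for all $i$ when $m$ is large.

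The entries of $\alpha'$ are now $j+1$ of the entries of $\alpha$ and $\beta$, those of $\beta'$ are the others, and $\sum\alpha'_l=\sum\alpha_l$. By (i), after possibly exchanging $\alpha'$ and $\beta'$, the vector $\alpha'$ is a rearrangement of $\alpha$ and $\beta'$ is one of $\beta$. Each sum $\alpha'_l+\beta'_l=\alpha_{l_1}+\beta_{l_2}$ equals some $\alpha_k+\beta_k$, and (i) forces $l_1=l_2=k$. So the two rearrangements coincide, and we did not have a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
A pattern with $(\pi_1,\pi_m)=(a,b)$ has $1$-profile $((a-1,m-a),(b-1,m-b))$. Let $E_m$ consist of the pairs $(a,b)$ for which this is an exception to Proposition~\ref{prop:two}. By Lemma~\ref{lem:overlap}, $\mcO_\pi=\mcO_\tau$. This set is closed under sums smaller than $m$, so $m-1$ is not a sum of two or more of its elements. Therefore $\bar r_{2m-1}=r_{2m-1,2}$ for both patterns. By~\eqref{eq:r2} and Proposition~\ref{prop:two}, $(\tau_1,\tau_m)$ is one of
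$$(a,b),\quad(b,a),\quad(m+1-a,m+1-b),\quad(m+1-b,m+1-a).$$
Standard form rules out the middle two. It allows the last only if $a+b=m+1$, when the last equals the first.
\end{proof}

\section{Asymptotic growth of clusters with three occurrences}\label{sec:three}

Proposition~\ref{prop:two} recovers the pairs $(\alpha_l,\beta_l)$, but not the way in which the fibers of $A_j$ meet those of $B_j$. We will extract this from the exponential growth rate of~\eqref{eq:r3}.

\subsection{Staircases}

Fix $L\ge1$, and let $V$ be the space of $v=(\alpha,\beta)\in\R^{L+1}\times\R^{L+1}$ with $\sum\alpha_l=\sum\beta_l$. Write $\one\in V$ for the all-ones vector. A \emph{cell} is a pair $c=(l,l')\in\{0,\dots,L\}^2$; it lies in row $l$ and column $l'$. Let $e_c\in V$ have $\alpha_l=\beta_{l'}=1$ and all other entries zero.

A \emph{staircase} is a set $T$ obtained from the $2L+1$ cells of a path from $(0,0)$ to $(L,L)$ with steps $(1,0)$ and $(0,1)$ by applying one permutation of $\{0,\dots,L\}$ to both coordinates. Cells of such a path are comparable coordinatewise, so
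\begin{equation}\label{eq:anti}
(l,l')\in T\text{ and }l\ne l'\quad\Longrightarrow\quad(l',l)\notin T.
\end{equation}
Also, $T$ is a spanning tree of the complete bipartite graph on the rows and columns. Hence $\{e_c:c\in T\}$ is a basis of $V$, and the vector of any cell is an integer combination of it. Write $v=\sum_{c\in T}\gamma_c(v)e_c$. Then $\alpha_l$ is the sum of the $\gamma_c$ in row $l$, and $\beta_l$ is their sum in column $l$. Let $C_T$ be the open cone where all $\gamma_c>0$.

For $c=(l,l')$, put $z_c=1-x_l-y_{l'}$ and $g_c=z_c\,x_{l'}\,y_l$. Let $\Pi_T\subset\R^{2L+2}$ be the bounded open polytope where all $x_l$, all $y_l$ and all $z_c$ with $c\in T$ are positive. On it, define
$$\Phi_v(x,y)=\sum_{c\in T}\gamma_c\log g_c=\sum_{c\in T}\gamma_c\log z_c+\sum_l\beta_l\log x_l+\sum_l\alpha_l\log y_l .$$
We call $z_c,x_l,y_l$ the \emph{factors} of $T$, and $\gamma_c,\beta_l,\alpha_l$ their respective \emph{weights}. The critical points of $\Phi_v$ are the solutions of
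\begin{equation}\label{eq:crit}
\frac{\beta_k}{x_k}=\sum_{c\in T\text{ in row }k}\frac{\gamma_c}{z_c},\qquad
\frac{\alpha_k}{y_k}=\sum_{c\in T\text{ in column }k}\frac{\gamma_c}{z_c}\qquad(0\le k\le L).
\end{equation}
For $v\in C_T$, the function $\Phi_v$ has negative definite Hessian and tends to $-\infty$ at the boundary. So it has a unique critical point $\xi_T(v)\in\Pi_T$, its maximum, which depends analytically on $v$. The function $\Theta_T(v)=\Phi_v(\xi_T(v))$ is analytic on $C_T$ and homogeneous of degree one. Since $\xi_T(v)$ is critical, its derivative in the direction $e_c$ is
\begin{equation}\label{eq:grad}
\partial_{e_c}\Theta_T(v)=\log g_c(\xi_T(v))\qquad(c\in T).
\end{equation}
For an integer vector $v=(\alpha,\beta)$ with $v+\one\in C_T$, define
$$R_T(v)=[x^\beta y^\alpha]\prod_{c\in T}z_c^{-\gamma_c(v+\one)}.$$

\begin{lem}\label{lem:rate}
If $v_m\in V$ are integer vectors with $v_m/m\to v\in C_T$, then $\frac1m\log R_T(v_m)\to-\Theta_T(v)$.
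\end{lem}

\begin{proof}
The series has nonnegative coefficients, so evaluating it at $(x,y)=\xi_T(v)$ gives the upper bound. For the lower bound, put $w_c=\gamma_c(v)/z_c$ at this point. By~\eqref{eq:crit}, we can choose for each $c=(l,l')\in T$ nonnegative integers $i_c=mx_lw_c+o(m)$ and $k_c=my_{l'}w_c+o(m)$ such that the row sums of the $i_c$ form the $\beta$-part of $v_m$ and the column sums of the $k_c$ form its $\alpha$-part. With $h_c=\gamma_c(v_m+\one)-1=mz_cw_c+o(m)$, a single term of the expansion gives
$$R_T(v_m)\ge\prod_{c\in T}\frac{(h_c+i_c+k_c)!}{h_c!\,i_c!\,k_c!}.$$
By Stirling's formula, the logarithm of this product is
$$-m\sum_{c=(l,l')\in T}w_c\,(z_c\log z_c+x_l\log x_l+y_{l'}\log y_{l'})+o(m),$$
which equals $-m\Theta_T(v)+o(m)$ by~\eqref{eq:crit}.
\end{proof}

\subsection{The growth rate determines the staircase}

\begin{prop}\label{prop:rigid}
If $T\ne T'$ are staircases and $\Omega=C_T\cap C_{T'}$ is nonempty, then $\Theta_T-\Theta_{T'}$ is not identically zero on $\Omega$.
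\end{prop}

\begin{proof}
Suppose that $\Theta_T=\Theta_{T'}$ on $\Omega$. The letter $\gamma$ will always denote coordinates with respect to $T$. If $C_{T'}\subseteq C_T$, then each $e_{c'}$ with $c'\in T'$ is a nonnegative combination of the $e_c$ with $c\in T$, and comparing supports gives $T'=T$. So there is a cell $c=(l,l')\in T$, fixed from now on, such that $\gamma_c$ vanishes somewhere on $C_{T'}$. A linear form that is positive on $C_{T'}$ cannot be a multiple of $\gamma_c$. In particular $\gamma_c\neq\alpha_l$ and $\gamma_c\neq\beta_{l'}$, so $c$ is alone neither in its row nor in its column of $T$.

We first use $T'$ to show that no algebraic continuation of $g_c(\xi_T(v))$ vanishes at a general point of the hyperplane $\gamma_c=0$. We then follow a real branch of~\eqref{eq:crit} to contradict this.

\medskip\noindent{\sl Step 1: There are polynomials $f_0,\dots,f_N$ on $V$, with $f_0$ not divisible by $\gamma_c$, such that}
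\begin{equation}\label{eq:poly}
f_0(v)+f_1(v)\,g_c+\dots+f_N(v)\,g_c^N=0\qquad\text{at }\xi_T(v),\text{ for all }v\in C_T.
\end{equation}
This is a non-resonance argument of the kind familiar for critical points of products of powers of linear forms; compare~\cite{Var}. Let $K$ be the fraction field of the ring of real analytic functions on the convex set $\Omega$. Let $\mathcal R\subset K$ consist of the rational functions whose denominator is not divisible by $\gamma_c$. Let $\val$ be any valuation of $K$ that is nonnegative on $\mathcal R$.

Homogenize the factors of $T'$ with a new variable $\ell_0$, obtaining linear forms $\ell_1,\dots,\ell_q$ in $(\ell_0,x,y)$. Let $u_1,\dots,u_q$ be their weights, which are positive on $C_{T'}$, and let $u_0=-u_1-\dots-u_q$. Put $\xi^*=(1,\xi_{T'})\in K^{2L+3}$. Then
\begin{equation}\label{eq:euler}
\sum_{i=0}^qu_i\,\frac{\ell_i(\xi)}{\ell_i(\xi^*)}=0\qquad\text{for all }\xi\in K^{2L+3},
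\end{equation}
since this holds for $\xi=\xi^*$, and holds when $\ell_0(\xi)=0$ because $\xi_{T'}$ is critical.

Let $I$ be the set of $i$ for which $\val\ell_i(\xi^*)$ is largest, and suppose that $I\ne\{0,\dots,q\}$. The system $\ell_i(\xi)=\ell_i(\xi^*)$, $i\in I$, is solvable and has a real coefficient matrix. So it has a solution $\xi$ whose coordinates are real linear combinations of the $\ell_i(\xi^*)$, $i\in I$. For this $\xi$, the terms of~\eqref{eq:euler} with $i\notin I$ have positive valuation, and hence so does $\sum_{i\in I}u_i$. But this linear form is positive on $C_{T'}$ if $0\notin I$ and negative there if $0\in I$, so it is a unit of $\mathcal R$. This contradiction shows that every $\ell_i(\xi^*)$ has the same valuation as $\ell_0(\xi^*)=1$, namely $0$.

Now $e_c$ is an integer combination of the $e_{c'}$ with $c'\in T'$. By~\eqref{eq:grad} and the equality $\Theta_T=\Theta_{T'}$, the function $g_c(\xi_T)$ on $\Omega$ is a product of integer powers of the $g_{c'}(\xi_{T'})$, so its valuation is $0$. Thus $1/g_c(\xi_T)$ lies in every valuation ring of $K$ containing $\mathcal R$, and is therefore integral over $\mathcal R$ \cite[Corollary~5.22]{AM}. Clearing denominators gives~\eqref{eq:poly} on $\Omega$, and by analyticity on all of $C_T$.

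\medskip\noindent{\sl Step 2: A line crossing the hyperplane.}
Choose cells $b,b'\in T\setminus\{c\}$, with $b$ in column $l$ and $b'$ in row $l'$. They exist when $l\ne l'$ because $T$ meets every row and column, and when $l=l'$ because $c$ is not alone in either. They are distinct by~\eqref{eq:anti}.

For small $\delta>0$, consider a line $v(t)$ on which $\gamma_c=t$ and the other coordinates are constant, with $\gamma_b,\gamma_{b'}\in(1,1+\delta)$ and the rest in $(0,\delta)$. As $\gamma_c$ does not divide $f_0$, we may choose the constants so that $f_0(v(0))\ne0$. We will find $t_0>0$ such that all weights other than $\gamma_c$ are positive for $t\ge-t_0$, and~\eqref{eq:crit} has no solution in $\Pi_T$ for $t=-t_0$.

Suppose that $(x,y)\in\Pi_T$ solves~\eqref{eq:crit} for some $t<0$, and put $\omega=-t/z_c>0$. For a cell $(l,k)\in T$ other than $c$, all terms in the equation for column $k$ are positive, so
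$$(1-x_l)\frac{\gamma_{(l,k)}}{z_{(l,k)}}=\gamma_{(l,k)}+y_k\frac{\gamma_{(l,k)}}{z_{(l,k)}}\le\gamma_{(l,k)}+\alpha_k.$$
Summing over $k$ and using the equation for row $l$ gives the first inequality below; the second is symmetric.
\begin{equation}\label{eq:M}
\begin{aligned}
(1-x_l)\Big(\omega+\frac{\beta_l}{x_l}\Big)&\le M:=\sum_{k\ne l':\,(l,k)\in T}(\gamma_{(l,k)}+\alpha_k),\\
(1-y_{l'})\Big(\omega+\frac{\alpha_{l'}}{y_{l'}}\Big)&\le M':=\sum_{k\ne l:\,(k,l')\in T}(\gamma_{(k,l')}+\beta_k).
\end{aligned}
\end{equation}

Assume first that either $l=l'$, or $l\ne l'$ with $b=(l,l)$ and $b'=(l',l')$. Take $t_0=1/2$. The only weights besides $\gamma_c$ that depend on $t$ are $\alpha_l$ and $\beta_{l'}$, and both exceed $1+t$. At $t=-1/2$, up to errors $O(\delta)$ and using~\eqref{eq:anti}, we have
$$\beta_l=\alpha_{l'}=\tfrac12,\ \ M=M'=1\quad\text{if }l=l';\qquad\beta_l=\alpha_{l'}=1,\ \ M=M'=\tfrac32\quad\text{if }l\ne l'.$$
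Dropping $\omega$ from~\eqref{eq:M} shows that a solution has $x_l,y_{l'}\ge\frac13-O(\delta)$. Hence $z_c\le\frac13+O(\delta)$ and $\omega\ge\frac32-O(\delta)$. One of $x_l,y_{l'}$ is less than $\frac12$, say $x_l$. Then~\eqref{eq:M} gives $M\ge\beta_l+\frac34-O(\delta)$, whereas $M=\beta_l+\frac12+O(\delta)$. So there is no solution when $\delta$ is small.

In the remaining case $l\ne l'$, and by symmetry we may assume that $b=(i,l)$ with $i\ne l$. Take $0<t_0\le\delta$ so small that $\alpha_l,\beta_{l'}>0$ for $t\ge-t_0$, which is possible because $c$ is not alone in its row or column. Neither $b$ nor $b'$ lies in row $l$. At $t=-t_0$ we have $\alpha_k=O(\delta)$ unless $k\in\{i,l'\}$, and $(l,i)\notin T$ by~\eqref{eq:anti}. Thus $M=O(\delta)$, while $M'=O(1)$ and $\beta_l,\alpha_{l'}\ge1$. By~\eqref{eq:M}, a solution has $x_l\ge1-O(\delta)$ and $y_{l'}$ bounded below independently of $\delta$. For small $\delta$ this contradicts $z_c>0$.

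Fix such a $\delta$, line and $t_0$. Adding the inequalities~\eqref{eq:M} and using $(1-x_l)+(1-y_{l'})>1$, we also see that every solution in $\Pi_T$ with $-t_0\le t<0$ satisfies
\begin{equation}\label{eq:zc}
|t|\le(M+M')\,z_c.
\end{equation}

\medskip\noindent{\sl Step 3: A parity argument.}
Let $Y\subset\R^{2L+3}$ be the Zariski closure of the semialgebraic arc $\{(t,\xi_T(v(t))):t>0\}$. It is a real algebraic set of dimension one. Equation~\eqref{eq:poly} holds on it, and so does~\eqref{eq:crit} with denominators cleared. Let $Y_0=Y\cap([-t_0,1]\times\Pi_T)$.

We claim that $Y_0$ is compact. If not, a sequence of points $(t,\xi)\in Y_0$ converges to some $(t_*,\xi_*)$ with $\xi_*\in\partial\Pi_T$. Now write $\ell_i$ for the factors of $T$ and $u_i(t)$ for their weights. The derivative of $\Phi_{v(t)}$ at $\xi$ in the direction $\xi_*-\xi$ vanishes, that is,
$$\sum_iu_i(t)\Big(\frac{\ell_i(\xi_*)}{\ell_i(\xi)}-1\Big)=0.$$
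In the limit, the weights $u_i(t_*)$ of the factors vanishing at $\xi_*$ add up to zero. All weights other than $\gamma_c$ are positive, so $z_c(\xi_*)=0$ and $t_*\le0$. But $t_*<0$ contradicts~\eqref{eq:zc}. And $t_*=0$ contradicts~\eqref{eq:poly}, because $g_c(\xi_*)=0$ and $f_0(v(0))\ne0$. This proves the claim.

A compact semialgebraic set of dimension one is homeomorphic to a finite graph, and a real algebraic curve has an even number of half-branches at each of its points \cite[Sections~9.2 and~9.5]{BCR}. The graph $Y_0$ has no point with $t=-t_0$. For $t>0$ it coincides with the arc, by uniqueness of the critical point. So it has one point with $t=1$, of degree one. Near each of its other points it coincides with $Y$, so all other degrees are even. A finite graph cannot have exactly one vertex of odd degree, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:three}
For a proportion of the $v\in D_L^2$ tending to $1$ as $m\to\infty$, the numbers $R_T(v)$ are pairwise distinct as $T$ ranges over the staircases with $v+\one\in C_T$.
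\end{cor}

\begin{proof}
The points $v/(m-L)$ become equidistributed in the polytope $\Delta=\{(\alpha,\beta)\ge0:\sum\alpha_l=\sum\beta_l=1\}$. Let $Z\subset\Delta$ consist of the points on the boundary of some $C_T$, together with the points of some $C_T\cap C_{T'}$, $T\ne T'$, at which $\Theta_T=\Theta_{T'}$. This set is closed. It has measure zero by Proposition~\ref{prop:rigid}, analyticity and homogeneity. So it suffices to prove the assertion, for each fixed $\delta>0$ and large $m$, when $v/(m-L)$ is at distance at least $\delta$ from $Z$.

If this failed, there would be fixed $T\ne T'$ and a sequence of such $v$, with $m\to\infty$, for which $R_T(v)=R_{T'}(v)$ and $v/m$ converges to a point outside $Z$. That point lies in the closures of both cones, hence in both cones. Lemma~\ref{lem:rate} then puts it in $Z$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
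Theorem~\ref{thm:suff} gives (e)$\Rightarrow$(d), and the implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Let $G_m$ be the set of $\pi$ for which (a) implies (e) for every $\tau$. We fix $L_0$ and bound from below the probability that a uniformly random $\pi\in\mfS_m$ lies in $G_m$.

For $j\le m/2$, the probability that $j\in J_\pi$ is $1/j!$. If $J_\pi$ contains some $j>m/2$, then by doubling $m-j$ as often as necessary we find $i\in\mcO_\pi$ with $m/4\le i<m/2$. The first $i$ entries and the next $i$ entries then have the same standardization, an event of probability $1/i!$. Hence $L:=\max J_\pi$ is at most $L_0$, except with probability at most $\sum_{j>L_0}1/j!+o(1)$.

For fixed $j$, the $j$-profile of $\pi$ is uniform among the elements of $D_j^2$ that describe two disjoint sets of values, and these form a proportion $1-o(1)$ of $D_j^2$. So with probability $1-o(1)$, for every $j\le L_0$, the $j$-profile satisfies the conclusions of Proposition~\ref{prop:two} and Corollary~\ref{cor:three}, and also the following condition:
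\begin{quote}
$(*)$ the numbers $\sum_{l\in I}(\alpha_l+1)$ and $\sum_{l\in I}(\beta_l+1)$, as $I$ ranges over the nonempty proper subsets of $\{0,\dots,j\}$, are all distinct.
\end{quote}
Indeed, the difference of two of these sums is a nonconstant affine function. We show that if $\pi$ has all these properties, $L\le L_0$ and $m\ge2L_0$, then $\pi\in G_m$. Since $L_0$ is arbitrary, this will finish the proof.

Let $\tau$ satisfy (a). By Lemma~\ref{lem:overlap}, $J_\tau=J_\pi$. A cluster with two windows has length at most $2m-1$. One with at least three windows has length at least $3m-2L\ge2m$, and has length exactly $3m-2L$ only if it has three windows with both overlaps of length $L$. So $\bar r_{2m-j}$ is the number~\eqref{eq:r2} for each $j\in J_\pi$, and $-\bar r_{3m-2L}$ is the number~\eqref{eq:r3} for $j=L$. By (a), these numbers are the same for $\pi$ and $\tau$.

Let $v=(\alpha,\beta)$ be the $L$-profile of $\pi$. Reversal exchanges $A_j$ with $B_j$ and preserves (a). By Proposition~\ref{prop:two}, after replacing $\tau$ with $\tau^R$ if necessary, there is a permutation $\rho_L$ such that the $L$-profile $(\alpha',\beta')$ of $\tau$ satisfies $\alpha'_{\rho_L(l)}=\alpha_l$ and $\beta'_{\rho_L(l)}=\beta_l$ for all $l$. Consider the maps
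$$s\mapsto(A^\pi_L(s),B^\pi_L(s))\qquad\text{and}\qquad s\mapsto(\rho_L^{-1}A^\tau_L(s),\rho_L^{-1}B^\tau_L(s))$$
from slots to cells. The first $L$ and last $L$ entries of each pattern are disjoint, so the images $T$ and $T'$ of these maps are staircases. For either map, the vectors $e_c$ assigned to the $m+1$ slots add up to $v+\one$. Thus $v+\one\in C_T\cap C_{T'}$, and the fiber sizes of each map are the coordinates of $v+\one$ in the corresponding basis. The numbers~\eqref{eq:r3} for $\pi$ and $\tau$ are therefore $R_T(v)$ and $R_{T'}(v)$. By Corollary~\ref{cor:three}, $T=T'$. The two maps then have equal fiber sizes, so some permutation $\varphi$ of the slots satisfies~\eqref{eq:slot} for $j=L$.

Now let $j\in J_\pi$ with $j<L$. Proposition~\ref{prop:two} gives a permutation $\rho_j$ such that the fibers of $A_j^\tau$ and $B_j^\tau$ over $\rho_j(l)$ have the same sizes as the fibers of $A_j^\pi$ and $B_j^\pi$ over $l$, in this order or in the opposite one. For either pattern, a fiber of $A_j$ is a nonempty proper union of fibers of $A_L$. Hence the preimage under $\varphi$ of a fiber of $A_j^\tau$ is a nonempty proper union of fibers of $A_L^\pi$. The same holds for $B$. By $(*)$ for the $L$-profile, the size of such a union determines both the union and whether it comes from $A$ or from $B$. So the opposite order is impossible, and $\varphi$ satisfies~\eqref{eq:slot} for $j$ as well. Therefore $\pi\approx\tau$.
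\end{proof}

\section{A counterexample to Nakamura's conjecture}\label{sec:counter}

When overlaps are long, clusters with two and with three windows can have the same length, and avoidance sees only the difference of their numbers. We build patterns whose cluster numbers are explicit products, and then choose the parameters so that these two numbers change while every $\bar r_n$ stays the same.

\subsection{The construction}

For integers $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1\ge3$ and $\lambda_1+2\le\lambda_2\le\lambda_3$, define the word
$$H_\lambda=1\;2\;0\;3^{\lambda_1-2}\;4^{\lambda_2-\lambda_1-1}\;5^{\lambda_3-\lambda_2}\;4\;3\;2,$$
where exponents denote repetition. Its length is $\lambda_3+3$. Set $\lambda_0=1$ and $\lambda_i=\lambda_3$ for $i>3$. Then, for every $i\ge0$, exactly $\lambda_i-1$ letters of $H_\lambda$ lie in $[3,i+2]$.

Take two such triples $\lambda,\mu$ with $(\lambda_3-\lambda_2)+(\mu_3-\mu_2)\ge2$. Let $W=H_\lambda H_\mu1$, of length $p=\lambda_3+\mu_3+7$. Writing $W+t$ for the word obtained by adding $t$ to every letter, form the two-sided infinite word
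$$\mathbf W=\cdots(W-1)\,W\,(W+1)\,(W+2)\cdots.$$
Every integer occurs exactly $p$ times in $\mathbf W$. Let
$$\theta=1\;2\;(p-2)\,(p-3)\cdots4\;3\;(p-1)\;p\in\mfS_p.$$
Define a pattern $\pi=\pi(\lambda,\mu)$ of length $m=3p$ as follows. Delete from $\mathbf W$ all letters other than $0,1,2$. For $i\in\{0,1,2\}$ and $h\in[p]$, let $\pi_{ip+h}$ be the position, in the remaining word, of the $\theta_h$th copy of $i$.

\begin{lem}\label{lem:J}
The pattern $\pi$ begins with $1,2$, ends with $m-1,m$, and has $J_\pi=\{1,2,3,p,2p\}$.
\end{lem}

\begin{proof}
The remaining word begins with the zeros of $W-5$, of which there are at least two, and ends with the two twos of $W+2$. This gives the first two assertions. Adding $1$ to all letters of $\mathbf W$ only shifts it, so $p,2p\in J_\pi$. The first three and the last three entries of $\pi$ increase, so $1,2,3\in J_\pi$.

In $\mathbf W$, the first copy of $i+1$ precedes the last copy of $i$. So the word of ascents and descents of $\pi$ is $XDXDX$, where $X=UUD^{p-5}UU$. An overlap of length at least $4$ gives a proper suffix of this word that is also a prefix and begins with $UUD$. The factor $UUD$ occurs at the start of each $X$, and otherwise only as the start of $UUDU$, which is not a prefix. Hence the overlap has length $p$ or $2p$.
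\end{proof}

Call a cluster \emph{periodic} if all overlaps of consecutive windows have length $p$ or $2p$. Its length is $(N+3)p$ for some $N\ge0$, and $S=\{tp+1:t\in\Lambda\}$, where $\Lambda\subseteq\{0,\dots,N\}$ contains $0$ and $N$ and omits no two consecutive integers. Put
$$f(i)=\lambda_i\mu_i,\qquad g(i)=(\lambda_i+2)(\mu_i+2).$$

\begin{lem}\label{lem:product}
For $N$, $\Lambda$ and $S$ as above,
$$r^\pi_{(N+3)p,S}=\prod_{t\in\Lambda}f(N-t)\prod_{t\in\{0,\dots,N\}\setminus\Lambda}g(N-t).$$
\end{lem}

\begin{proof}
Let $E$ be the set of all copies of the letters $0,\dots,N+2$ in $\mathbf W$. Identify position $ip+h$ of the cluster with the $\theta_h$th copy of $i$. The window indexed by $t\in\Lambda$ then consists of all copies of $t,t+1,t+2$. We must count the linear orders of $E$ that agree with the left-to-right order of $\mathbf W$ on each window.

Call the two copies of $t$ in $W+t$ \emph{floaters}, and call the rest of $\mathbf W$ the \emph{spine}. Consecutive letters of the spine differ by at most $1$. This remains true after restricting to $E$, because a deleted stretch of the spine has the same letter, $0$ or $N+2$, on both sides. Any two letters of $E$ that differ by at most $1$ share a window. So the spine letters of $E$ must keep their order.

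Now consider a floater $t$ in $H_\lambda+t$; those in $H_\mu+t$ behave in the same way. It sits in a factor
$$(t+1)\ (t+2)\ \underline{t}\ \underbrace{(t+3)\cdots(t+3)}_{\text{letters}\ \ge\,t+3}\ (t+2)\ (t+1)$$
of $\mathbf W$. If $t\le N$, exactly $\lambda_{N-t}-1$ of the braced letters belong to $E$. There are four cases.
\begin{itemize}
\item If $t\in\Lambda$, the floater shares a window with the letters $t+2$ and with no larger letter. It must lie between the two displayed copies of $t+2$, which leaves $\lambda_{N-t}$ places.
\item If $t\le N$ and $t\notin\Lambda$, then $t-1\in\Lambda$. The floater shares a window with the letters $t+1$ and with no larger letter. It must lie between the two displayed copies of $t+1$, which leaves $\lambda_{N-t}+2$ places.
\item If $t=N+1$, it must again lie between the two copies of $t+1$. These are consecutive spine letters of $E$, so there is one place.
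\item If $t=N+2$, the two floaters are the last elements of $E$. They follow the last letter of $W+N+1$, which is a spine letter $N+2$. All three share a window, so their order is forced.
\end{itemize}
The ranges of different floaters are disjoint. Moving floaters within their ranges reverses only pairs that share no window. So every combination of places gives a valid order, and the formula follows.
\end{proof}

Let $c_N$ be the sum of $(-1)^{|S|}$ over the periodic clusters $(\sigma,S)$ of length $(N+3)p$. Separating the sets $\Lambda$ according to whether they contain $1$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:rec}
c_0=-1,\qquad c_1=f(1),\qquad c_N=-f(N)\big(c_{N-1}+g(N-1)\,c_{N-2}\big)\quad(N\ge2).
\end{equation}

\begin{lem}\label{lem:glue}
With $C(x)=\sum_{N\ge0}c_Nx^{(N+3)p}$, we have
$$\sum_n\bar r^\pi_nx^n=\frac{C(x)}{1-(x^{-1}+x^{-2}+x^{-3})\,C(x)}.$$
\end{lem}

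\begin{proof}
By Lemma~\ref{lem:J}, each window begins with its two smallest entries in increasing order, and the next window begins at a later entry of it. So every cluster begins with $1,2$. Symmetrically, a cluster of length $n$ ends with $n-1,n$.

Take two clusters, and identify the last $j$ entries of the first with the first $j$ entries of the second, where $j\in\{1,2,3\}$. These entries increase in both clusters. One of them (the middle one if $j=3$) is larger than all unshared entries of the first cluster and smaller than all unshared entries of the second. So the two orders have exactly one common extension. Cutting at all overlaps of length at most $3$ is therefore a bijection from clusters to nonempty sequences of periodic clusters, with a choice of $j\in\{1,2,3\}$ at each junction. The signs multiply, and each junction shortens the total length by $j$.
\end{proof}

\subsection{Choice of parameters}

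\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $m=3p$ and $q=p-20\ge28$, and let
$$\pi=\pi\big((4,13,13),(6,14,q)\big),\qquad\tau=\pi\big((3,6,13),(8,28,q)\big).$$
Both patterns have length $3(13+q+7)=m$. Their values of $f$ and $g$ are as follows.
$$\begin{array}{c|cccccc}
 &f(1)&g(1)&f(2)&g(2)&f(i),\ i\ge3&g(i),\ i\ge3\\ \hline
\pi&24&48&182&240&13q&15(q+2)\\
\tau&24&50&168&240&13q&15(q+2)
\end{array}$$
The rows differ only in $g(1)$ and $f(2)$. These enter~\eqref{eq:rec} only through $c_2=f(2)\big(g(1)-f(1)\big)$, and
$$182\cdot(48-24)=4368=168\cdot(50-24).$$
So the two patterns have the same $c_N$ for all $N$. By Lemma~\ref{lem:glue} they have the same $\bar r_n$ for all $n$, and hence $\pi\we\tau$.

On the other hand, Lemma~\ref{lem:product} with $N=2$ and $\Lambda=\{0,2\}$ gives
$$r^\pi_{5p,2}=182\cdot48=8736,\qquad r^\tau_{5p,2}=168\cdot50=8400.$$
By Theorem~\ref{thm:cluster}, $\pi$ and $\tau$ are not strongly c-Wilf equivalent.
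\end{proof}

We have made no attempt to minimize the length of the patterns.

\end{document}
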